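\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\la}{\Lambda}
\newcommand{\bla}{\overline{\Lambda}}
\newcommand{\tla}{\widetilde{\Lambda}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\pdim}{p\,dim}
\DeclareMathOperator{\findim}{fin\,dim}
\DeclareMathOperator{\Findim}{Fin\,dim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\St}{St}

\newtheorem*{theoremzero}{Theorem 0}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem*{remark}{Remark}

\title{Special biserial algebras are homologically tame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the big and little finitistic dimensions of a special biserial algebra coincide, over any field. This answers a question of Ringel.

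In particular, the main theorem of \emph{Representation-tame algebras need not be homologically tame} cannot be given a simpler proof, because it is false: there is no $r\ge1$ for which a special biserial algebra $\la$ satisfies $\findim\la=r+1$ and $\Findim\la=2r+1$. Ringel had shown that the examples offered for that theorem fail. We show that no others can replace them.
\end{abstract}

\maketitle

\section{Introduction and conventions}

The finite dimensional modules over a special biserial algebra are classified in terms of strings and bands, by work that runs from Gelfand and Ponomarev \cite{GP} to Wald and Waschb\"usch \cite{WW}. There is no such classification of arbitrary modules, and one may ask whether they realize larger finite projective dimensions. The main theorem of Huisgen-Zimmermann's paper \cite[Theorem 3.1]{HZ} says that they do. It asserts, for each $r\ge1$, the existence of a special biserial algebra $\la$ with $\findim\la=r+1$ and $\Findim\la=2r+1$. We do not reprove this statement; we disprove it, for every $r$ and every base field. Namely, we show in Theorem~\ref{main} that
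\[
\Findim\la=\findim\la\qquad\text{for every special biserial algebra }\la .
\]
The right-hand side is finite by Erdmann, Holm, Iyama and Schr\"oer \cite{EHIS}, who rely on Igusa and Todorov \cite{IT}. So $\la$ is \emph{homologically tame}: its two finitistic dimensions are equal and finite.

The closest earlier work is Ringel's note \cite{Ri21}. He found finite dimensional counterexamples to Claim 2 of \cite{HZ}, and showed that both finitistic dimensions of the algebra $\la_m$ constructed there equal $r+m$. This invalidates the published argument but leaves the existence statement undecided; the general question is the title of his note. For string algebras, equality is due to Huisgen-Zimmermann and Smal\o\ \cite{HS}, in whose work eventually periodic infinite strings already play a central part. For general finite dimensional algebras, the equality asked about in \cite{Bass} fails \cite{dom}, and by arbitrary amounts \cite{Sm}.

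Our argument requires no computation of syzygies. We first construct a covering of the quiver in which no string meets itself. On a finite piece of this covering, every module over the associated string algebra splits into finite strings, and a single finite piece detects whether the projective dimension is $n$. This lets us replace a module of projective dimension $n$ by an eventually periodic string module. That module has a shift endomorphism, and a suitable polynomial in the shift produces a finite dimensional module of projective dimension $n$.

The tools have known sources. Coverings and their push-down and pull-up functors come from \cite{BG}, and were applied to special biserial algebras in \cite{WW,DS}. The tree argument in Proposition~\ref{cover} is the usual one from Bass--Serre theory \cite{Se}. Claim~\ref{pump} is the pumping argument of automata theory. The shifts in Claim~\ref{shift} are graph maps in the sense of \cite{CB}, and are those attached by Ringel \cite{Ri95} to expanding and contracting words.

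\medskip
\noindent\emph{Notation and terminology.}
The field $K$ is arbitrary. Modules are left modules of any dimension, unless stated otherwise. We write $\la=KQ/I$ with $Q$ finite and $I$ admissible, and $J$ for the radical. Vertices are identified with idempotents, and $\beta\alpha$ means that $\alpha$ is traversed first. The supremum of the finite projective dimensions of all $\la$-modules is $\Findim\la$; restricting to finite dimensional modules gives $\findim\la$. Both are computed blockwise, so we assume $Q$ connected. Put
\[
T_i(M)=\Tor_i^\la(\la/J,M).
\]
Every module has a minimal projective resolution, and $T_i(M)$ is the top of its $i$-th term. Hence
\begin{equation}\label{tor}
\pdim M=n\quad\Longleftrightarrow\quad T_n(M)\ne0\ \text{ and }\ T_{n+1}(M)=0 .
\end{equation}
Projective dimensions are always taken over $\la$.

\medskip
\noindent\emph{Background on special biserial algebras.}
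From now on $\la$ is \emph{special biserial}. That is, each vertex emits at most two arrows and receives at most two, and each arrow $\alpha$ admits at most one arrow $\beta$ with $\beta\alpha\notin I$ and at most one arrow $\gamma$ with $\alpha\gamma\notin I$. A \emph{string algebra} is a special biserial algebra whose ideal is generated by paths.

Suppose $p,q\notin I$ are paths with the same starting point and the same end point, with distinct first arrows and distinct last arrows, and with $p-\lambda q\in I$ for some $\lambda\in K^*$. We then call $p$ and $q$ \emph{socle paths}, and \emph{partners} of each other. We use the following standard facts (see \cite{SW,WW}).
\begin{itemize}
\item The ideal $I$ is generated by the paths it contains and by these binomials $p-\lambda q$.
\item A socle path is annihilated by $J$ on both sides. Thus it is determined by its first arrow, and also by its last, and it has exactly one partner.
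\item If a socle path $p$ starts in $e$, then $\la e$ is injective with socle $Kp$.
\end{itemize}
The socle paths span an ideal $S$, and $\bla=\la/S$ is a string algebra. Moreover,
\begin{equation}\label{split}
\text{every $\la$-module $M$ is the direct sum of a projective module and a $\bla$-module.}
\end{equation}
Indeed, choose a basis of $SM$ of the form $(p_jm_j)$, where $p_j$ is a socle path starting in $e_j$ and $m_j\in e_jM$. The map $\bigoplus_j\la e_j\to M$, $e_j\mapsto m_j$, is injective on the socle, hence injective. It splits because its domain is an injective module. Its image contains $SM$, so $S$ annihilates any complement.

\smallskip
\emph{Strings.} A \emph{walk} $w$ consists of vertices $v_k$ indexed by a nonempty interval $E\subseteq\ZZ$, possibly infinite, and of a \emph{letter} $w_k$ whenever $k,k+1\in E$. This letter is either an arrow $v_k\to v_{k+1}$, said to \emph{point right}, or the formal inverse of an arrow $v_{k+1}\to v_k$, said to \emph{point left}. A \emph{run} is a finite block of consecutive letters pointing the same way; it spells a path. The walk is a \emph{string} if no letter is followed by its inverse and no run spells a path that vanishes in $\bla$.

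The \emph{string module} $\St(w)$ is the $\bla$-module with basis $(b_k)_{k\in E}$, where $b_k=v_kb_k$. The arrow of the letter $w_k$ sends $b_k$ to $b_{k+1}$ if the letter points right, and $b_{k+1}$ to $b_k$ if it points left. All other products of arrows with basis vectors are zero. The same definitions apply to any string algebra. When forming sets of strings, we identify a string with its reverse and disregard translation of the indices.

\begin{theoremzero}[\cite{BR}; \cite{Au,RT}]
Let $\Delta$ be a finite dimensional string algebra with only finitely many finite strings. The corresponding string modules are indecomposable and pairwise non-isomorphic, and every $\Delta$-module is a direct sum of copies of them.
\end{theoremzero}

Here \cite{BR} classifies the finite dimensional indecomposables as string and band modules. There are no bands, since the powers of a band would give infinitely many strings. So $\Delta$ has finite representation type, and by \cite{Au,RT} all its modules are direct sums of finite dimensional ones. Such decompositions are unique by the Krull--Schmidt--Azumaya theorem.

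\section{Coverings of special biserial algebras}

A morphism of quivers $\pi\colon\tQ\to Q$ is a \emph{covering} if, for each vertex $x$, it maps the arrows starting in $x$ bijectively onto those starting in $\pi(x)$, and likewise for the arrows ending in $x$. A walk in $Q$ then has a unique lift once a lift of one of its vertices is chosen. A \emph{deck transformation} is an automorphism $\sigma$ of $\tQ$ with $\pi\sigma=\pi$.

\begin{proposition}\label{cover}
There is a covering $\pi\colon\tQ\to Q$, with $\tQ$ nonempty and connected, such that:
\begin{enumerate}
\item[(a)] lifts of two partners with the same starting point have the same end point;
\item[(b)] the deck transformations act transitively on the vertices over any given vertex;
\item[(c)] no lift of a string passes through a vertex twice.
\end{enumerate}
\end{proposition}

For $\la=K[\alpha,\beta]/(\alpha^2,\beta^2)$, the construction below assembles the square grid from its staircases $\cdots\alpha\beta\alpha\beta\cdots$.

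\begin{proof}
Split each vertex of $Q$ into two \emph{twins}. Distribute the arrows so that each twin emits at most one arrow and receives at most one, and so that $\alpha$ ends in the twin where $\beta$ starts whenever $\beta\alpha\notin I$. This is possible because $\la$ is special biserial. The components of the resulting quiver $\hQ$ are oriented cycles and linearly oriented quivers, the latter possibly single vertices. A \emph{line} is a copy of a linear component, or of the two-sided infinite unrolling of a cyclic one, together with its map to $\hQ$. A line with a marked vertex over a given vertex of $\hQ$ is unique up to a unique isomorphism over $\hQ$.

On a line $L$, link two vertices if the path between them lies over a socle path. Each vertex has at most one link forwards and at most one backwards. So the vertices of $L$ fall into \emph{chains}, which may be single vertices, finite or infinite. Let $(x_i)$ be a chain, indexed by an interval containing $0$. Let $p_i$ be the socle path from $x_i$ to $x_{i+1}$, and $q_i$ its partner. In $\hQ$, the starting and end points of $q_i$ are the twins of those of $p_i$, because first and last arrows differ. Take a new line $L'$ with a vertex $x_0'$ over the twin of the image of $x_0$. Then the $q_i$ follow one another on $L'$ and link vertices $x_i'$. These form a whole chain, since partnership is symmetric. To \emph{glue $L'$ to $L$ along the chain} means to identify $x_i'$ with $x_i$ for all $i$. This operation does not depend on the choice of $x_0$, and is symmetric in $L$ and $L'$.

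Start with one line and glue a new line along each of its chains. Then glue a new line along each chain not yet used, and so on. Let $\tQ$ be the union. By construction, the lines are the vertices of a tree $\mathcal T$ whose edges are the glued chains. Each arrow of $\tQ$ lies on one line. Each vertex lies on exactly two, one for each twin of its image in $Q$. Hence $\tQ\to Q$ is a covering, and the gluing rule gives (a).

Let $\pi(x)=\pi(y)$. Take a line through $x$ and map it isomorphically, with $x\mapsto y$, onto the line through $y$ that belongs to the same twin. This map preserves chains, so it extends uniquely to the adjacent lines. Continuing along $\mathcal T$ gives a deck transformation, which proves (b).

For (c), it suffices to show that a lift of a finite string of positive length is not closed. Cut the lift into maximal runs, with successive end points $y_0,\dots,y_s$, and let $C_j$ be the chain containing $y_j$. The $j$-th run lies over a path outside $I$, so it stays on one line $L_j$. It contains no lift of a socle path, so $C_{j-1}\ne C_j$. For $0<j<s$, the two arrows of the walk at $y_j$ are distinct, and either both start or both end there; hence $L_j\ne L_{j+1}$. Thus $C_0,\dots,C_s$ are the edges of a path without backtracking in the tree $\mathcal T$. It follows that $C_0\ne C_s$, and so $y_0\ne y_s$.
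\end{proof}

Fix this covering. By a \emph{string in $\tQ$} we mean a lift of a string, and by a \emph{piece} a finite full subquiver $D$ of $\tQ$. The \emph{$D$-segments} of a string in $\tQ$ are its maximal substrings lying in $D$. By Proposition~\ref{cover}(c), a string in $D$ has at most as many vertices as $D$.

A $\bla$-module $M$ gives a representation $\widetilde M$ of $\tQ$, with $\widetilde M_x=\pi(x)M$ and with each arrow acting as its image in $Q$. Write $M|D$ for its restriction to $D$, and put
\[
\Sigma_D(M)=\{\,u\text{ a string in }D \mid \St(u)\text{ is a direct summand of }M|D\,\}.
\]
Here $\St(u)$ is formed as a representation of $D$. Since $\widetilde M$ is invariant under every deck transformation $\sigma$, we have $\Sigma_{\sigma D}(M)=\sigma\Sigma_D(M)$.

\begin{proposition}\label{local}
Let $M$ be a $\bla$-module.
\begin{enumerate}
\item[(a)] For every piece $D$, the representation $M|D$ is a direct sum of copies of the $\St(u)$ with $u\in\Sigma_D(M)$, and each of these occurs.
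\item[(b)] For pieces $D\subseteq D'$, the set $\Sigma_D(M)$ consists of the $D$-segments of the members of $\Sigma_{D'}(M)$. For a string $w$ in $Q$, the set $\Sigma_D(\St(w))$ consists of the $D$-segments of the lifts of $w$.
\item[(c)] Suppose $\pdim M=n<\infty$. There are a piece $D$ and a string $u_0\in\Sigma_D(M)$ such that every $\bla$-module $M'$ with $u_0\in\Sigma_D(M')\subseteq\Sigma_D(M)$ has projective dimension $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\Delta$ be $KD$ modulo the paths whose images vanish in $\bla$. This is a finite dimensional string algebra, and $M|D$ is a $\Delta$-module. Its strings are the strings in $D$, of which there are finitely many. Apply Theorem 0.

(b) Restricting a string module to $D$ cuts it into the string modules of its $D$-segments. With uniqueness of decompositions, this gives the first assertion. For the second, the representation of $\tQ$ given by $\St(w)$ has a basis of pairs $(x,b_k)$ with $\pi(x)=v_k$. Each pair belongs to exactly one lift of the indexed walk $w$. So this representation is the direct sum of the string modules of these lifts.

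(c) Let $\tla$ be $K\tQ$ modulo the lifts of the paths in $I$ and of the binomials $p-\lambda q$. The binomials lift by Proposition~\ref{cover}(a). A right $\tla$-module $Y=\bigoplus_xYx$ becomes a right $\la$-module if each vertex and arrow of $Q$ acts as the sum of its lifts. Unique lifting of paths and relations then identifies $x\tla$ with $\pi(x)\la$. In particular $x\tla$ is finite dimensional, so the simple right module at $x$ has a resolution by finite direct sums of modules $y\tla$.

Choose one $x$ over each vertex of $Q$, and let $P_\bullet$ be the direct sum of these resolutions. Over $\la$, it is a projective resolution of $\la/J$. Its differentials are given by finite matrices of linear combinations of paths in $\tQ$. Let $D$ be a piece containing all vertices $y$ and all paths that occur in $P_{n+2}\to\dots\to P_0$.

For any $\bla$-module $M'$ we have $y\tla\otimes_\la M'=\pi(y)M'$. So in degrees at most $n+2$, the complex $P_\bullet\otimes_\la M'$ is obtained by evaluating these matrices on $M'|D$. A decomposition $M'|D\cong\bigoplus_j\St(u_j)$ therefore decomposes the complex, and gives
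\[
T_i(M')\cong\bigoplus_jH_i(u_j)\qquad(i\le n+1),
\]
where the space $H_i(u)$ depends only on $i$ and $u$. Apply this to $M$. By \eqref{tor}, $H_{n+1}$ vanishes on $\Sigma_D(M)$, and $H_n(u_0)\ne0$ for some $u_0\in\Sigma_D(M)$. Hence every $M'$ as in the statement has $T_{n+1}(M')=0$ and $T_n(M')\ne0$.
\end{proof}

\section{The reduction to finite dimensional modules}

Fix a $\la$-module $M$ of finite projective dimension $n\ge1$. We shall construct a finite dimensional module of the same projective dimension. By \eqref{split}, we may assume that $M$ is a $\bla$-module. Fix $D$ and $u_0$ as in Proposition~\ref{local}(c), and call a string $w$ in $Q$ \emph{good} if
\[
u_0\in\Sigma_D(\St(w))\subseteq\Sigma_D(M).
\]
A good string $w$ has $\pdim\St(w)=n$.

\begin{claim}\label{exists}
There is a good string.
\end{claim}

\begin{proof}
The quiver $\tQ$ is connected and locally finite, so it is the union of pieces $D=D_0\subseteq D_1\subseteq\cdots$. Starting from $u_0$, Proposition~\ref{local}(b) provides strings $u_j\in\Sigma_{D_j}(M)$ such that $u_j$ is a $D_j$-segment of $u_{j+1}$. Orient and index them compatibly. Their union $\widetilde w$ is a lift of a string $w$. The string $u_0$ is a $D$-segment of every $u_j$, hence of $\widetilde w$. Thus $u_0\in\Sigma_D(\St(w))$.

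Let $F$ be any piece. An $F$-segment of $\widetilde w$ is finite, so it is an $F$-segment of some $u_j$ with $F\subseteq D_j$. It therefore lies in $\Sigma_F(M)$. By Proposition~\ref{cover}(b), every lift of $w$ has the form $\sigma\widetilde w$ for a deck transformation $\sigma$. Taking $F=\sigma^{-1}D$, we see that the $D$-segments of $\sigma\widetilde w$ lie in $\sigma\Sigma_{\sigma^{-1}D}(M)=\Sigma_D(M)$. So $w$ is good.
\end{proof}

If this string is finite, we are done. Assume from now on that its index interval $E$ is infinite. Wherever $w_k$ is undefined, let it be a \emph{blank}. Then $w$ is a $\ZZ$-indexed sequence of symbols from a finite alphabet.

\begin{claim}\label{pump}
There is an infinite good string which is eventually periodic in each direction in which it is infinite.
\end{claim}

\begin{proof}
Choose $N$ such that $J^N=0$ and $D$ has at most $N$ vertices. Call $(w_k,\dots,w_{k+N})$ the \emph{window} of $w$ at $k$. The conditions defining a string can be checked in its windows. A $D$-segment of a lift has at most $N-1$ letters, and its maximality depends only on the adjacent symbol on either side. So each member of $\Sigma_D(\St(w))$ is witnessed by a window, in the sense that it belongs to $\Sigma_D(\St(w'))$ for every string $w'$ having that window. Let the window at $c$ witness $u_0$. It follows that a sequence $w'$ is a good string if it has the same blanks as $w$, retains the window at $c$, and has no windows other than those of $w$.

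Suppose $E$ is unbounded above. Choose $i,j\in E$ with $c<i<j$ at which the windows agree, and put $d=j-i$. Define $w'_k=w_k$ for $k<j$, and $w'_k=w'_{k-d}$ for $k\ge j$. By induction, $w'_k=w_k$ for all $k\le j+N$. So the windows of $w'$ at positions $k\le j$ are those of $w$, while the window at any $k\ge j$ repeats the one at $k-d$. Hence $w'$ is good and eventually periodic on the right. If $E$ is unbounded below, apply the mirror image of this procedure, which changes only symbols to the left of $c$.
\end{proof}

Let $w$ be as in Claim~\ref{pump}, and put $W=\St(w)$, with basis $(b_k)_{k\in E}$. Call an endomorphism $t$ of $W$ a \emph{shift} if there are nonzero integers $d_+$ and $d_-$ with
\[
tb_k=b_{k+d_+}\quad(k\gg0),\qquad tb_k=b_{k+d_-}\quad(k\ll0).
\]
On a side where $E$ is bounded, the condition is vacuous.

\begin{claim}\label{shift}
The module $W$ has a shift.
\end{claim}

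\begin{proof}
If some $d>0$ satisfies $w_k=w_{k+d}$ for all $k\in\ZZ$, take $b_k\mapsto b_{k+d}$. Assume that there is no such $d$.

Suppose $E$ is unbounded above, and let $d>0$ be an eventual period on the right. There is a least integer $a$ such that $w_k=w_{k+d}$ for all $k\ge a$, and it lies in $E$. The tails of $w$ beginning at $a$ and at $a+d$ are copies of one string $z$. The symbols $w_{a-1}$ and $w_{a+d-1}$ that precede them are different.

These symbols cannot be letters pointing the same way. If both pointed the same way as $w_a$, the arrow of $w_a$ would have nonzero products with two different arrows on the same side. If both pointed the opposite way, three arrows would share a starting point or an end point.

So one copy of $z$ is preceded by a blank or a letter pointing right, and the other by a blank or a letter pointing left. The first spans a submodule of $W$. The second gives a factor module, since the basis vectors outside it span a submodule. The composite
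\[
t_+\colon\ W\twoheadrightarrow\St(z)\hookrightarrow W
\]
kills $b_k$ for $k<a$. For $k\ge a+d$ it sends $b_k$ to $b_{k+d_+}$, where $d_+$ is one of $\pm d$.

If $E$ is bounded above, put $t_+=0$. Define $t_-$ symmetrically. Then $t_++t_-$ is a shift.
\end{proof}

It remains to extract a finite dimensional module from $W$. Up to a projective correction, it will be the kernel or the cokernel of a polynomial in the shift.

\begin{claim}\label{finite}
There is a finite dimensional $\la$-module $X$ with $\pdim X=n$.
\end{claim}

\begin{proof}
Let the polynomial ring $K[t]$ act on $W$ through a shift. We need two observations.

(i) \emph{Every nonzero $g\in K[t]$ has finite dimensional kernel and cokernel on $W$.} Write $g=\sum g_it^i$. For $k\gg0$ we have $gb_k=\sum g_ib_{k+id_+}$. The term of largest index is a nonzero multiple of $b_{k+h}$, with $h$ independent of $k$. So $g$ kills no vector whose largest index is sufficiently large. Also, each $b_l$ with $l\gg0$ is congruent modulo $gW$ to a combination of the $b_j$ with $0\le j<l$. The mirror statements hold on the left, and (i) follows.

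(ii) \emph{The localization $W[t^{-1}]$ is finitely generated over $R=K[t,t^{-1}]$.} Indeed, in $W[t^{-1}]$ each $b_k$ with $|k|\gg0$ is $t$ or $t^{-1}$ times some $b_j$ with $|j|<|k|$.

Now consider the nonzero $K[t]$-module $V=T_n(W)$. Recall that $T_i(W)=0$ for $i>n$.

\smallskip
\emph{Case 1: some nonzero $g\in K[t]$ is not injective on $V$.} By (i), there are a finite dimensional projective $\la$-module $P$ and a map $f\colon P\to W$ for which $(g,f)$ is surjective. In the exact sequence
\[
0\longrightarrow X\longrightarrow W\oplus P\xrightarrow{\ (g,f)\ }W\longrightarrow0,
\]
the module $X$ is finite dimensional, since the projection $X\to P$ has kernel $\ker g$. The long exact sequence gives $T_{n+1}(X)=0$ and $T_n(X)\cong\ker(g\colon V\to V)\ne0$. By \eqref{tor}, $\pdim X=n$.

\smallskip
\emph{Case 2: $V$ is torsion-free.} Resolving $\la/J$ by finitely generated free modules shows that $V$ is a $K[t]$-subquotient of a finite direct sum of copies of $W$. By (ii), $V[t^{-1}]$ is finitely generated over the principal ideal domain $R$. It is nonzero and torsion-free, hence free of positive rank. Therefore $gV\ne V$ for every monic irreducible polynomial $g\ne t$.

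There are infinitely many such $g$, and by (ii) all but finitely many act injectively on $W[t^{-1}]$. Choose one that does. An element of $W$ killed by $g$ is then also killed by a power of $t$, and so is zero. We obtain an exact sequence
\[
0\longrightarrow W\xrightarrow{\ g\ }W\longrightarrow X\longrightarrow0,
\]
with $X$ finite dimensional by (i). Here $T_{n+1}(X)\cong\ker(g\colon V\to V)=0$, while $T_n(X)$ contains $V/gV\ne0$. Again $\pdim X=n$.
\end{proof}

Claims \ref{exists}--\ref{finite} give $\Findim\la\le\findim\la$, and the opposite inequality is trivial. We have proved:

\begin{theorem}\label{main}
Every special biserial algebra $\la$, over any field, satisfies $\Findim\la=\findim\la$. In particular, there is no positive integer $r$ for which a special biserial algebra has $\findim\la=r+1$ and $\Findim\la=2r+1$.
\end{theorem}

\begin{remark}
For $m\ge4$, the infinite string module $M_m$ of \cite[Claim 4]{HZ} has a surjective shift with four-dimensional kernel. This kernel is Ringel's module $Z_m$ of projective dimension $r+m$ \cite{Ri21}.

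The pair of values $(r+1,2r+1)$ does occur outside the special biserial class. Take Smal\o's algebra \cite{Sm} with finitistic dimensions $1$ and $2r+1$, and form its direct product with an algebra of global dimension $r+1$. Whether the two dimensions can differ for some other representation-tame algebra is not decided here.
\end{remark}

\end{document}
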